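# Resonant leptoquark production at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross section for scalar leptoquark production in lepton–quark fusion is known to next-to-leading order in QCD. We derive the two-loop correction to the leptoquark–lepton–quark vertex with full colour dependence. It equals a spin average of published heavy-quark form factors, times a factor that we obtain in closed form. This fixes the complete soft-virtual cross section at NNLO and supplies the missing hard coefficient for N³LL resummation.

## 1. The status

Rückl and Spiesberger [1] confronted the HERA high-$Q^2$ events with the production of a scalar resonance of mass $M$,

$$\sigma=\frac{\pi\lambda^2}{4s}\,q(M^2/s,\mu^2).\tag{1}$$

Their estimates of the Yukawa coupling $\lambda$ rest on this formula. The excess did not survive the full HERA data [2], but the process has returned at the LHC through the lepton content of the proton [3]. ATLAS and CMS now search for it directly [4].

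The $O(\alpha_s)$ corrections to Eq. (1) were found in 1997 [5] and later adapted to the LHC [6]. To our knowledge no two-loop result exists. For a heavy *quark* turning into a massless one, in contrast, all two-loop form factors are known [7,8].

We connect the two problems through the second-order formalism, in which a fermion is a scalar with a chromomagnetic coupling. This decomposition is a familiar one-loop tool [9]. The new point is that a suitable combination of heavy-quark currents removes every term linear in that coupling. What remains at two loops can be integrated by hand.

## 2. Framework and result

Consider a colour-triplet scalar $\Phi$ of pole mass $M$, coupled to a massless lepton and quark. There are $n_l$ massless flavours and $N_\Phi$ degenerate triplet scalars. We keep QCD corrections only and write $a_s=\alpha_s^{(n_l)}/4\pi$, $d=4-2\epsilon$ and $C_N=C_F-C_A/2$.

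The on-shell vertex, common to production and decay, is the tree vertex times

$$F_\Phi=Z_YZ_JC_\Phi,\qquad C_\Phi=1+a_sc_1+a_s^2c_2 .$$

Here $Z_Y$ renormalizes $\lambda$ in the $\overline{\rm MS}$ scheme. The infrared factor $Z_J$ does not depend on the heavy spin and is given in Eqs. (27), (28) of Ref. [8]. All scales are set to $M$.

As input we take the matching coefficients $C_S$ and $C_T^{1,3}$ of the scalar and tensor heavy-quark currents. They are given analytically in Eqs. (34)–(37) and the appendices of Ref. [8]. We need them at $q^2=0$ ($u=1$ there), without closed heavy-quark loops. Define

$$C_\parallel=-2C_T^1,\qquad C_\perp=-2C_T^1+C_T^3,\qquad \bar C=\tfrac14\,(C_S+C_\parallel+2C_\perp).$$

Our result is

$$\boxed{\,C_\Phi=\bar C\,\big(1+\tfrac52C_Fa_s+\kappa\,a_s^2\big)+O(a_s^3)\,}\tag{2}$$

with

$$\begin{aligned}\kappa={}&C_F^2\Big(\frac{25\pi^2}{6}-5\pi^2\ln2+\frac92\zeta_3\Big)+C_FC_A\Big(\frac{8045}{288}-\frac{4\pi^2}{3}+\frac52\pi^2\ln2-\frac94\zeta_3\Big)\\&-C_FT_Fn_l\Big(\frac{133}{18}+\frac{2\pi^2}{3}\Big)+C_FT_FN_\Phi\Big(\frac{2491}{162}-\frac{38\pi^2}{27}-\frac23\zeta_3\Big).\end{aligned}\tag{3}$$

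For three colours, $\kappa=138.6-9.31\,n_l+0.46\,N_\Phi$. Sections 3–6 derive the first three terms, and Section 7 the last.

## 3. Scalars from quarks

We use Euclidean metric and $M=1$, and suppress powers of $a_s$. The heavy particle, quark and lepton have momenta $P=p+k$, $p$ and $k$, with $p^2=k^2=0$ and $P^2=2p\cdot k=-1$. Vectors are decomposed as $v=v_+p+v_-k+v_\perp$, with $\delta=d-2$ transverse dimensions. We also write

$$D_l=(P+l)^2+1,\qquad \int_l=e^{\gamma_E\epsilon}\!\int\frac{d^dl}{\pi^{d/2}},\qquad N=e^{\gamma_E\epsilon}\Gamma(1+\epsilon).$$

Antisymmetrized products of Dirac matrices are denoted by $\gamma^{\mu\nu\dots}$, and the number of factors is their *rank*. A vector in place of an index means contraction. The rank-0 part of $\gamma^{a\mu}\gamma^{b\nu}$ is $a^\nu b^\mu-a\cdot b\,\delta^{\mu\nu}$.

The quark propagator in a gluon field is $G\,(m_0-i\not\!\pi)$, where $G=(\not\!\pi^2+m_0^2)^{-1}$ and $\pi$ is the covariant momentum. The one-gluon vertex and the seagull of $G$ are

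$$(P_1+P_2)^\mu+\gamma^{q\mu},\qquad \delta^{\mu\nu}\{T^a,T^b\}+\gamma^{\mu\nu}[T^a,T^b],\qquad q=P_2-P_1 .$$

Dropping the spin terms gives scalar QCD. The part of the quark propagator even in Dirac matrices is $m_0G$. Comparing residues gives two facts:

- The residue of $G$ is $Z_2/Z_m$, where $Z_2$ and $Z_m=m_0/M$ are the on-shell constants of the quark.
- The form factor of a bare current $\bar q\,\Gamma\,Q$ is $\sqrt{Z_2}$ times the amputated vertex built from $G$.

Write that vertex as $\bar u\,A\,\Gamma\,A'u$, or $A\otimes A'$, and let $h=2\gamma^{pk}$. Consider the currents

$$\Gamma=\tfrac12(1+h),\qquad \gamma_\perp^\mu\!\not\!k,\qquad \not\!k .$$

Their form factors, normalized to one at tree level, are $F_1=\frac12(F_S+F_\parallel)$, $F_\perp$ and $F_k$. The equation of motion gives $F_k=Z_mF_S$.

All three currents annihilate structures in which $A$ ends in $\not\!k$. The other structures are $t_n=\gamma_\perp^{(n)}\otimes\gamma_\perp^{(n)}$, summed over $n=0,2,4$ indices, and $t_nh$, with $h$ on the heavy side. They contribute to $(F_1,F_\perp,F_k)$ as

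$$t_n\to(e_n,e_n',e_n),\qquad t_nh\to(e_n,-e_n',-e_n).$$

Here $e_0=1$, $e_2=-\delta(\delta-1)$, $e_4=\delta(\delta-1)(\delta-2)(\delta-3)$ and $e_n'=e_n(\delta-2n)/\delta$. The combination

$$\Lambda=\tfrac12(F_1+F_\perp)-\tfrac\epsilon2(F_\perp-F_k)\tag{4}$$

therefore satisfies, for any $d$,

$$\Lambda(t_0)=1,\quad \Lambda(t_0h)=\Lambda(t_2)=0,\quad \Lambda(t_2h)=e_2,\quad \Lambda(t_4)=-e_4 .$$

So $\Lambda$ vanishes whenever $A'$ has rank 2, and in particular on all terms with one spin vertex. Terms with none give the scalar vertex.

At one loop, two spin vertices occur only in the self-energy, as $-C_F(d-1)\int_l1/D_l$. This is a constant and is absorbed in the pole mass. Terms with several spin vertices thus start at two loops.

Let $R$ be their contribution to $\Lambda$ of the vertex, and $\Pi(X)$ their contribution to $G^{-1}$ at $P^2=X$. The scalar residue is then $(Z_2/Z_m)(1+\Pi')$, where a prime denotes $d/dX$ at $X=-1$. Hence

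$$F_\Phi=Z_m^{-1/2}\,\Lambda-R+\tfrac12\Pi'+O(a_s^3).\tag{5}$$

## 4. The vertex remainder

Let $[vw]=v_\perp\!\cdot w_\perp-v_-w_+$, which is the coefficient of $\bar u$ in $\bar u\not\!v\not\!w$. The basic one-loop integrals are

$$B=\int_l\frac1{l^2D_l}=\frac{N}{\epsilon(1-2\epsilon)},\qquad B_0=-\int_l\frac1{D_l}=\frac N{\epsilon(1-\epsilon)},\qquad \int_l\frac{l^\mu}{l^2D_l}=-B_1P^\mu ,$$

with $B_1=B_0/2$ on shell. Two classes of graphs contribute to $R$.

**One gluon from the light quark.** The heavy-line vertex is corrected by a loop of momentum $w$, with $D_i=(P_i+w)^2+1$. Only three independent vectors are available, so rank 4 cannot occur. The rank-0 terms with several spin vertices are as follows.

- In the abelian graph, the outer pair gives $(d-1)w^2(P_1+P_2+2w)^\mu$, which integrates to zero. The other two pairs sum to $2(q^2w^\mu-q\cdot w\,q^\mu)$. Three spin vertices give rank 2.
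- With $w'=q-w$, the three-gluon graph has numerator $-(d-1)\,w\cdot w'\,(w'-w)^\mu-2(q^2w^\mu-q\cdot w\,q^\mu)$ and denominator $w^2w'^2D_1$.
- The two seagull graphs give $(d-1)w^\mu/(w^2D_i)$.

The first item has colour factor $C_N$ and the others $C_A/2$. Using $2w\cdot w'=q^2-w^2-w'^2$, the sum is transverse:

$$\delta V^\mu=(q^2\delta^{\mu\nu}-q^\mu q^\nu)\int_w w_\nu\left[\frac{2C_N}{w^2D_1D_2}+\frac{(d-3)\,C_A/2}{w^2w'^2D_1}\right].$$

We insert this into $C_F\int_l\bar u\gamma_\mu\!\not\!y\,\delta V^\mu/(l^2y^2D_l)$, with $y=p+l$ and $q=l$. The result is

$$R_1=C_F\Big[2C_N(J_2+\mathcal K)+(d-3)\tfrac{C_A}2(J_1-\mathcal K)\Big],\tag{6}$$

where

$$J_1=\iint\frac{[wy]}{w^2(l-w)^2y^2D_wD_l},\qquad J_2=\iint\frac{[wy]}{w^2y^2D_wD_lD_{l+w}},$$

$$\mathcal M=\iint\frac1{a^2b^2D_aD_{a+b}},\qquad \mathcal K=\mathcal M-\tfrac12B^2 .$$

**Two gluons from the light quark.** Call their momenta $a$ and $b$, and let $x=p+a$, $y=x+b$. The ladder has colour factor $C_F^2$ and denominator $a^2b^2x^2y^2D_aD_{a+b}$. The crossed graph has $C_FC_N$, and $D_b$ in place of $D_a$.

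Up to rank-2 terms, both have the numerator $\gamma_\mu\!\not\!x\,\gamma_\nu\!\not\!y\otimes\gamma^{b\nu}\gamma^{a\mu}$. Its rank-0 part is

$$a^2[by]+\big(2b\cdot x+(\delta-2)\,a\cdot b\big)[xy].$$

Its rank-4 part is $\gamma^{\mu\nu x}\!\not\!y\otimes\gamma^{\mu\nu ab}$. After averaging over transverse directions, the structures seen by $\Lambda$ are

$$\frac{\mathcal G}{\delta(\delta-1)}\,t_4+\frac1\delta\Big\{\mathcal O+(\delta-2)\Big(\frac{\omega[xy]}2+\frac{2\mathcal G}{\delta-1}\Big)\Big\}\,t_2h ,$$

where

$$\mathcal O=2b\cdot x\,[xy]-2a\cdot x\,[by],\qquad \omega=a_+b_--a_-b_+,\qquad \mathcal G=x_\perp^2y_\perp^2-(x_\perp\!\cdot y_\perp)^2 .$$

Applying $\Lambda$ and using $2a\cdot x=a^2+x^2$, the numerator becomes

$$(2a^2+x^2)[by]-2\epsilon E,\qquad E=a\cdot b\,[xy]-\mathcal O-(\delta-1)\big(\tfrac12\omega[xy]+\mathcal G\big).\tag{7}$$

In four dimensions a propagator always cancels, so no six-propagator integral has to be computed to finite order.

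In the ladder, the $a^2$ term depends on $k$ alone. Since $k^2=0$, it is a vacuum integral and equals $B_0^2$. In the $x^2$ term we use $[by]=y^2-[ay]$. This gives

$$R_2=C_F^2\big(B_0^2+\mathcal M-J_1-2\epsilon E_L\big)+C_FC_N\big(2J_3+J_1-2\epsilon E_C\big).\tag{8}$$

Here $J_3=\iint[by]/(b^2x^2y^2D_bD_{a+b})$, and $E_{L,C}$ are the ladder and crossed integrals of $E$.

In $R=R_1+R_2$ the coefficient of $J_1$ is $-\epsilon C_FC_A$. Only its overall ultraviolet pole, $J_1=1/(2\epsilon)+O(1)$, is needed.

**The integrals.** With $\rho=z/(1-z)$, Feynman parameters give

$$\mathcal M=e^{2\gamma_E\epsilon}\Gamma(2\epsilon)\int_0^1dz\,dt\,d\eta\;[z(1-z)\eta]^{-\epsilon}\,t^{\epsilon-1}(\eta+t\rho)^{-2\epsilon}.$$

Subtracting the last factor at $t=0$ leaves $\int dz\,d\eta\,{\rm Li}_2(-\rho/\eta)=-2\zeta_2$. Up to $O(\epsilon)$,

$$\mathcal M=\frac{N^2}{2\epsilon^2(1-2\epsilon)(1-3\epsilon)}-2\zeta_2,\qquad \mathcal K=\frac1{2\epsilon}+\frac72-2\zeta_2 .$$

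For $J_2$ and $J_3$ we integrate over $y$ first. Since $k^2=0$, the propagators $y^2$ and $(y+k)^2+1$ combine into $(y+\xi k)^2+\xi$. Join the third propagator with weight $\beta$. The numerator becomes $-\beta w^2$ in $J_2$ and $\beta b^2$ in $J_3$, cancelling the gluon propagator. A two-point integral remains. The poles cancel in the sum:

$$J_2+J_3=\int_0^1d\xi\,d\beta\,dz\;\ln\frac{A_2}{A_3},$$

$$A_2=(1-z\beta)\Big[\frac1{1-\beta}+\frac{\xi(1-z)}\beta\Big],\qquad A_3=z^2+\xi(1-z)\Big(z+\frac1\beta\Big).$$

In $A_2$ substitute $v=\xi(1-z)$, which has density $-\ln v$. In $A_3$ integrate over $\xi$ and substitute $t=\beta z$. Then

$$\int\ln A_2=\zeta_2+2\zeta_3-3,$$

$$\int\ln A_3=\zeta_2-2+\int_0^1\frac{t\,dt}{1+t}\Big[2{\rm Li}_2(1-t)+\tfrac12\ln^2t\Big]=3\zeta_2-3-\frac{\pi^2}2\ln2+\frac54\zeta_3 .$$

**The evanescent terms.** $E$ vanishes when $a$ is soft or collinear to $p$. Thus $E_{L,C}$ have only ultraviolet poles, and these are all we need. At $p=k=0$, averaging over directions gives

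$$E\to(b\cdot x)(x\cdot y)+\Big[2-\frac{(\delta-1)(\delta-2)}d\Big]\big(x^2y^2-(x\cdot y)^2\big).$$

The crossed graph has no subdivergence. Its massless $y$-integral equals $5/2$, so $E_C=5/(4\epsilon)+O(1)$.

For the ladder, first set $p=k=0$ and keep the mass in $D_a$ only. The $y$-integral is $(x^2)^{1-\epsilon}(1/\epsilon+2)(7/4-9\epsilon/8)$ to the order required. The $x$-integral then gives $7/(8\epsilon^2)+33/(16\epsilon)$.

The difference between the true ladder and this vacuum integral has only the subdivergence. Its counterterm numerator is $(3a^2+x^2-a_\perp^2)/2$, so its pole is

$$\frac1\epsilon\Big[\frac{3B_0+B-B_1}2-\Big(2-\frac\delta{2d}\Big)B_0\Big]=\frac3{8\epsilon}+O(1).$$

Hence $E_L=7/(8\epsilon^2)+39/(16\epsilon)+O(1)$. Altogether,

$$\begin{aligned}R={}&C_F^2\Big(\frac3{2\epsilon^2}+\frac{11}{4\epsilon}+\frac{61}8-\frac{\zeta_2}2\Big)-C_FC_A\Big(\frac1{4\epsilon}+\frac74-\zeta_2\Big)\\&+C_FC_N\Big(\frac1\epsilon+\frac92-8\zeta_2+\pi^2\ln2+\frac32\zeta_3\Big).\end{aligned}\tag{9}$$

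## 5. The self-energy remainder

In this section $B$, $B_1$ and $\mathcal M$ are taken at $P^2=X$, and $D_0=X+1$. Terms independent of $X$ are dropped. Define

$$S_0=\iint\frac1{a^2b^2D_{a+b}},\qquad S_3=\iint\frac1{D_aD_bD_{a+b}},\qquad H=\iint\frac{a\cdot b}{a^2b^2D_aD_bD_{a+b}},$$

$$W=\int_b\frac{b\cdot(P+b)\,B_1\big((P+b)^2\big)}{b^2D_b},$$

$$\Omega=XB_1^2+2W,\qquad Y=4S_0-4B_0B-2D_0(\mathcal M-B^2).$$

The rainbow graph contributes only a constant after mass renormalization. In the graphs with one seagull and two linear vertices, the inner loop is done with $l^\mu\to-B_1Q^\mu$ and $2Q^2B_1=(Q^2+1)B-B_0$, where $Q$ is the momentum entering it.

In the crossed graph, two spin vertices on the same gluon integrate to zero, and three have rank 2. Pairs on different gluons give $-4[a^2b^2-(a\cdot b)^2]$. Four spin vertices give

$$(d^2-8d+13)\,a^2b^2-2(d-2)(d-4)(a\cdot b)^2 .$$

This is reduced with $2a\cdot b=D_{a+b}-D_a-D_b+D_0$.

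Next take the graph with three linear vertices joined by a three-gluon vertex. Let $s_i$ be the gluon virtualities in order along the heavy line, and $D_{1,2}$ the heavy propagators. The prefactor is $-C_FC_A/2$ and the numerator is

$$\tfrac12\sum_i s_i^2+(2d-3)\sum_{i<j}s_is_j-(d-1)\big[D_0(s_1+s_3-2s_2)+D_1(s_1+s_2-2s_3)+D_2(s_2+s_3-2s_1)\big].$$

Table 1 collects the results in Feynman gauge.

| Graphs | Contribution to $\Pi/C_F$ |
|---|---|
| gluon self-energy | $[2(d-2)T_Fn_l-(3d-2)C_A/2]\,S_0$ |
| two seagulls | $-d(d-1)S_0\,C_A/2$ |
| seagull and three-gluon vertex | $6(d-1)S_0\,C_A/2$ |
| seagull and two linear vertices | $(d-1)\{(C_F+C_N)\Omega+[(d-4)\Omega+Y]\,C_A/2\}$ |
| three linear vertices | $[\Omega-(d-1)Y]\,C_A/2$ |
| crossed | $-C_N\{(d^2-8d+9)S_3+[2-(d-2)(d-4)](\Omega+D_0H)\}$ |

*Table 1: Self-energy terms with at least two spin vertices.*

The quantity $Y$ cancels, and $H=-\mathcal K$ on shell. Therefore

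$$\frac{\Pi'}{C_F}=(d-2)^2\Big(C_F\Omega'-\frac{C_A}2S_0'\Big)+2(d-2)T_Fn_lS_0'-C_N\Big\{(d^2-8d+9)S_3'-[2-(d-2)(d-4)]\mathcal K\Big\}.$$

The sunrise derivatives are

$$S'=-e^{2\gamma_E\epsilon}\Gamma(2\epsilon)\int_0^1 d\beta\,dz\,[\beta(1-\beta)]^{-\epsilon}z(1-z)^\epsilon\Delta^{-2\epsilon},$$

with $\Delta=z^2$ for $S_0$ and $\Delta=(1-\beta z)(1-z+\beta z)/[\beta(1-\beta)]$ for $S_3$. They give

$$S_0'=-\frac1{4\epsilon}-\frac58,\qquad S_3'=-\frac1{4\epsilon}+\frac38 .$$

Up to a constant, $W$ is the parameter integral for $\mathcal M$ with an extra factor $-Xz\eta$, and with $\eta+t\rho$ replaced by $1+(1-\eta)X+t\rho$. The same subtraction yields

$$W'=-\frac{N^2(1-\epsilon)}{4\epsilon^2(1-2\epsilon)(1-3\epsilon)(2-3\epsilon)}+\int_0^1 dz\,d\eta\;z\Big[(1-\eta)\ln\Big(1+\frac\rho\eta\Big)-\eta\,{\rm Li}_2\Big(-\frac\rho\eta\Big)\Big].$$

The last integral equals $(2\zeta_2+3)/4$. Since $(XB_1^2)'=N^2/[4\epsilon^2(1-\epsilon)^2(1-2\epsilon)]$, we get $\Omega'=-3/(8\epsilon)-21/16+\zeta_2$. Finally,

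$$\Pi'=C_F\Big[C_F\Big(-\frac9{4\epsilon}+\frac{75}8\Big)+C_A\Big(\frac7{8\epsilon}-\frac{89}{16}+2\zeta_2\Big)-T_Fn_l\Big(\frac1\epsilon+\frac32\Big)\Big].\tag{10}$$

## 6. Renormalization

The bare quark form factors are $F_i=Z_iZ_JC_i$, with $Z_k=1$. The scalar and tensor factors have the form [8]

$$\ln Z=a_s\frac{uC_F}\epsilon+a_s^2\Big(\frac\gamma\epsilon-\frac{uC_F\beta_0}{2\epsilon^2}\Big),\qquad\beta_0=\tfrac{11}3C_A-\tfrac43T_Fn_l,$$

with $u_S=3$, $u_T=-1$ and

$$\gamma_S=C_F\big(\tfrac34C_F+\tfrac{97}{12}C_A-\tfrac53T_Fn_l\big),\qquad \gamma_T=C_F\big(\tfrac{19}4C_F-\tfrac{257}{36}C_A+\tfrac{13}9T_Fn_l\big).$$

Let $\bar m$ be the $\overline{\rm MS}$ quark mass, so that $Z_m^{-1}=Z_SM/\bar m$. Define $r_i=(M/\bar m)^{1/2}C_i/C_\Phi$ in $d$ dimensions. Dividing Eq. (5) by $Z_JC_\Phi$ gives

$$Z_Y=Z_S^{1/2}\Big[\frac{Z_Sr_S+Z_Tr_\parallel+2Z_Tr_\perp}4-\frac\epsilon2(Z_Tr_\perp-r_k)\Big]-R+\frac{\Pi'}2 .\tag{11}$$

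At one loop, in units of $C_F$, the coefficients of $t_0$, $t_0h$ and $t_2$ are $-N/\epsilon^2-B$, $B-B_1$ and $-B_1/\delta$. Also $Z_2=Z_m=1-a_sC_F(2B+N/\epsilon)$. Writing $r_i=1+a_sC_Fr_i^{(1)}+\dots$, one finds through $O(\epsilon)$

$$r_S^{(1)}=2+(4+\tfrac32\zeta_2)\epsilon,\qquad r_\parallel^{(1)}=(2-\tfrac12\zeta_2)\epsilon,$$

$$r_\perp^{(1)}=-2-(3+\tfrac12\zeta_2)\epsilon,\qquad r_k^{(1)}=-2-4\epsilon .$$

The poles of Eq. (11) determine $Z_Y$. They have the form displayed above, with

$$u_Y=\tfrac32,\qquad\gamma_Y=C_F\big(\tfrac32C_F+\tfrac{47}{48}C_A-\tfrac13T_Fn_l\big).\tag{12}$$

The finite part of Eq. (11) must vanish. At two loops, $r_S/4+r_\parallel/4+r_\perp/2$ therefore cancels the sum of

- $C_F^2(4+\frac32\zeta_2)$, from poles multiplying $O(\epsilon)$ terms,
- $-\gamma_T/2-C_F^2$, from the term proportional to $\epsilon$,
- the finite part of $\Pi'/2-R$.

Solving for $C_\Phi$ gives

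$$C_\Phi=(M/\bar m)^{1/2}\,\bar C\,\big(1+\tfrac12C_Fa_s+Ka_s^2\big),$$

$$K=C_F^2\Big(10\zeta_2-\frac{105}{16}-\pi^2\ln2-\frac32\zeta_3\Big)+C_FC_A\Big(\frac{1379}{288}-4\zeta_2+\frac{\pi^2}2\ln2+\frac34\zeta_3\Big)-\frac{53}{36}C_FT_Fn_l .$$

The mass ratio is $M/\bar m=1+4C_Fa_s+m_2a_s^2$, where [10]

$$\begin{aligned}m_2={}&C_F^2\big(\tfrac{121}8+5\pi^2-8\pi^2\ln2+12\zeta_3\big)+C_FC_A\big(\tfrac{1111}{24}-\tfrac43\pi^2+4\pi^2\ln2-6\zeta_3\big)\\&-C_FT_Fn_l\big(\tfrac{71}6+\tfrac43\pi^2\big).\end{aligned}$$

Thus $\kappa=K+m_2/2-C_F^2$, which is Eq. (3) at $N_\Phi=0$.

## 7. Closed loops and checks

Multiply the gluon propagator in the one-loop scalar graphs by a function $f(l^2)$. Including both external legs, the correction to $F_\Phi$ is

$$C_F\Big\{\Big[2-\frac{(d-2)^2}{2d}\Big]V-2I-2I_1'-\frac12I_0'\Big\},\tag{13}$$

where $V=\int f/l^4$, $I=\int f/[l^2(p+l)^2D_l]$ and $I_n=\int f/[(l^2)^nD_l]$. For $f=(l^2)^z$, one has $V=0$ and

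$$I=\frac{g}{2(z-\epsilon)^2},\quad I_1'=\frac{(1-z)\,g}{2(\epsilon-z)(1+z-2\epsilon)},\quad I_0'=\frac{z(1+2z-2\epsilon)\,g}{(\epsilon-z)(1+z-2\epsilon)(2+z-2\epsilon)},$$

with $g=e^{\gamma_E\epsilon}\Gamma(1+\epsilon-z)\Gamma(1+2z-2\epsilon)/\Gamma(1+z-2\epsilon)$.

The scalar loop, subtracted at $l^2=0$, is

$$f=-T_FN_\Phi e^{\gamma_E\epsilon}\int\frac{dz}{2\pi i}\,\frac{\Gamma(-z)\Gamma(\epsilon+z)\Gamma(1+z)^2}{(3+2z)\Gamma(2+2z)}\,(l^2)^z,\qquad0<{\rm Re}\,z<1 .$$

It gives $V=T_FN_\Phi N^2/[2\epsilon^2(1-\epsilon)(1+2\epsilon)(3+2\epsilon)]$.

The integrals $I$ and $I_1'$ converge for ${\rm Re}\,z>\epsilon$, and $I_0'$ for ${\rm Re}\,z<\epsilon$. Moving the last contour to the right changes the coefficient of $V$ to $(d-1)(8-d)/2d$. In units of $C_FT_FN_\Phi$, Eq. (13) becomes

$$\frac1{4\epsilon^2}-\frac1{3\epsilon}+\frac{61}{72}+\frac{\zeta_2}4-\int_{{\rm Re}\,z=1/2}\frac{dz}{2\pi i}\,\frac{\pi^2}{\sin^2\pi z}\,\frac{3z^2+2z+4}{2z^2(1+z)(2+z)(1+2z)(3+2z)} .$$

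Summing residues, the last term, with its sign, is $55/8+620/81-76\zeta_2/9-2\zeta_3/3$. The poles belong to $Z_Y$. The term $\zeta_2/4$ cancels when $Z_Y$ is rewritten in terms of $\alpha_s^{(n_l)}$. The rest is the last term of Eq. (3).

We have made three checks.

1. Equation (2) gives $c_1=-C_F(2+\pi^2/12)$, in agreement with the known virtual correction [5,6].

2. Equation (12) and the scalar-loop pole imply
$$\frac{d\ln\lambda}{d\ln\mu}=-3C_Fa_s-C_F\Big[6C_F+\frac{47}{12}C_A-\frac43T_F(n_l+N_\Phi)\Big]a_s^2 ,$$
with the coupling of the full theory. This agrees with the general two-loop formula for Yukawa couplings [11], which was not used above. It tests all poles of Eqs. (9) and (10) in the combination $\Pi'/2-R$, including the evanescent one.

3. Equation (13) at $z=-\epsilon$ gives the $C_FT_Fn_l$ coefficient of $c_2$ directly, as
$$\frac{3515}{324}+\frac{49\pi^2}{54}+\frac{26}9\zeta_3 .$$
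The published coefficients [7,8] give $\frac{5909}{324}+\frac{85\pi^2}{54}+\frac{26}9\zeta_3$ for $\bar C$. Adding the $n_l$ term of Eq. (3) reproduces the direct result.

## 8. Production

Beyond leading order, the quark channel of Eq. (1) reads

$$\sigma=\frac{\pi\lambda^2(M)}{4s}\int_\tau^1\frac{dz}z\,\Delta(z)\,q(\tau/z,M^2),\qquad\tau=M^2/s .$$

At the LHC this is folded with the lepton density. For $z\to1$ we adopt the standard threshold factorization [12], in which $\Delta$ is $C_\Phi^2$ times a soft factor.

The soft factor is the discontinuity of a static triplet propagator with two light-like Wilson lines. This is the heavy-quark jet function, given at two loops in Eq. (39) of Ref. [13], evaluated at $\hat s=M(1-z)$. Its two-loop anomalous dimension cancels those of $(\lambda C_\Phi)^2$ and the quark density, as it must.

Expand $\Delta$ in $\alpha_s/\pi$ and let $\mathcal D_n=[\ln^n(1-z)/(1-z)]_+$. The singular terms are

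$$\Delta^{(1)}=C_F\big[2\mathcal D_1-\mathcal D_0-\tfrac{\pi^2}6\delta(1-z)\big],$$

$$\begin{aligned}\Delta^{(2)}={}&C_F^2\big[2\mathcal D_3-3\mathcal D_2+(1-\pi^2)\mathcal D_1+(\tfrac{\pi^2}2+4\zeta_3)\mathcal D_0\big]\\&+C_FC_A\big[(\tfrac23-\tfrac{\pi^2}6)\mathcal D_1+(\tfrac{\pi^2}{12}-\tfrac5{18}+\tfrac54\zeta_3)\mathcal D_0\big]\\&+C_F\beta_0\big[-\tfrac12\mathcal D_2+\tfrac43\mathcal D_1+(\tfrac{\pi^2}{12}-\tfrac{47}{36})\mathcal D_0\big]+\Delta_\delta\,\delta(1-z),\end{aligned}$$

$$\begin{aligned}\Delta_\delta={}&\frac{c_2}8+C_F^2\Big(\frac{91\pi^4}{11520}-\frac14-\frac{5\pi^2}{48}-2\zeta_3\Big)+C_FC_A\Big(\frac{23\pi^4}{2880}-\frac{11}{54}-\frac{\pi^2}{144}-\frac58\zeta_3\Big)\\&+C_F\beta_0\Big(\frac{281}{216}-\frac{59\pi^2}{576}-\frac{17}{48}\zeta_3\Big).\end{aligned}\tag{14}$$

The plus distributions at this order follow from previously known ingredients. The constant $\Delta_\delta$ requires Eq. (2).

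At N³LO the same coefficient enters as $\frac18c_2C_F(2\mathcal D_1-\mathcal D_0)$. The three-loop jet function and the necessary anomalous dimensions are known [14]. All plus distributions at N³LO, and the N³LL resummation, are therefore determined as well.

## 9. Conclusions

Equations (2) and (3) give the two-loop QCD vertex of a scalar leptoquark in terms of published heavy-quark coefficients and explicit constants. They raise the accuracy of the resonance formula of Ref. [1] from NLO to soft-virtual NNLO. They also give the two-loop virtual correction to the decay. Both statements apply to squarks with $R$-parity violating couplings once the gluino is decoupled.

We have not evaluated the two-loop term of $\bar C$ numerically, apart from its $n_l$ part, and so quote no $K$-factor. The finite non-fermionic terms of $\kappa$ rest on the derivation given here and have no independent check. A complete NNLO cross section or width will also need the hard real-emission terms.
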